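\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\ct}[1]{\lceil #1\rceil}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\Lw}{{\mathcal L}_{\omega_1\omega}}
\newcommand{\baire}{{}^\omega\omega}
\newcommand{\can}{{}^\omega 2}
\newcommand{\vare}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Assumption}
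\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Canonical Borel sets with $\aleph_n$--squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\geq1$ we define a $\Sigma^0_2$ graph $\bbK_n$ without perfect cliques which can be forced to have a clique of size $\aleph_n$, and which maps continuously into every analytic graph with such a clique. For $n\geq 3$ the last assertion uses a weak approachability hypothesis, which holds whenever $\bL$ has no Mahlo cardinals. We deduce that, if ZFC is consistent, Keisler's absoluteness theorem can hold at $\aleph_n$: every $\Lw$--sentence which has a model of size $\aleph_n$ in some forcing extension already has one. The main tool is a forcing with finite conditions whose side conditions are models of all the sizes $\aleph_0,\ldots,\aleph_{n-1}$.
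\end{abstract}

\maketitle

\section{Introduction}
A set $B\subseteq X\times X$ contains a $\mu$--square if $Y\times Y\subseteq B$ for some $Y$ of size $\mu$. For infinite $\mu$ this says that the graph $\{(x,y):x\neq y,\ \{x,y\}^2\subseteq B\}$ has a clique of size $\mu$, and we will mostly speak of graphs and cliques.

Shelah \cite{Sh522} proved that for each $\alpha<\omega_1$ one can force a $\Sigma^0_2$ set with an $\aleph_\alpha$--square and no perfect square. Kubi\'s and Shelah \cite{KS} constructed such sets in ZFC, so that only the square has to be forced. Ros{\l}anowski and Shelah \cite{RS} did the same for the relation ``$B+x$ and $B+y$ have at least $2\iota$ common points'', with $B\subseteq\can$. In each case the set is designed together with the forcing. For a set given in advance, the ranks used in these papers provide a necessary condition for a large square, and \cite[Problem 5.5]{RS} asks whether, for translations, large rank suffices for adding one by a ccc forcing. Behind that problem are two general questions.
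\begin{quotation}
Which analytic sets can be given an $\aleph_n$--square by forcing? Can all of them be given one in the same extension?
\end{quotation}

For $n=1$ the answers come from Keisler's completeness theorem \cite{Ke70}. Having an uncountable model is a $\Sigma^1_1$ property of an $\Lw$--sentence, so an uncountable square which can be forced is already there. This is how ZFC examples are obtained in \cite{Sh522,KS,KV,RS}. For $n\geq2$ model existence is not absolute, and it may fail to be absolute even between models of GCH; see Friedman, Hyttinen and Koerwien \cite{FHK}, and Milovich and Souldatos \cite{MS}. Already at $\aleph_2$ it can express the failure of CH or the existence of a Kurepa family.

We show that all these statements, for a fixed $n$, follow from one of them. We need the following hypothesis, which says that Shelah's ideal $I[\omega_k]$ contains a stationary set of points of cofinality $\omega_{k-1}$.
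\begin{enumerate}
\item[$({\rm A}_k)$] There is a sequence $\langle a_\alpha:\alpha<\omega_k\rangle$ of bounded subsets of $\omega_k$ such that stationarily many $\beta<\omega_k$ have a cofinal subset of order type $\omega_{k-1}$ whose proper initial segments all belong to $\{a_\alpha:\alpha<\beta\}$.
\end{enumerate}
The statement $({\rm A}_1)$ is trivially true. It is standard that $({\rm A}_k)$ follows from $2^{\aleph_{k-1}}=\aleph_k$, and also from $\square_{\omega_{k-1}}$. So by Jensen \cite{Je} it holds unless $\omega_k$ is Mahlo in $\bL$. Mitchell \cite{Mi} showed from a larger cardinal that $({\rm A}_2)$ can fail.

\begin{theorem}
\label{main}
For every $n\geq1$ there is a $\Sigma^0_2$ graph $\bbK_n$, with a recursive code, which has the following properties.
\begin{enumerate}
\item Assume $({\rm A}_k)$ for $1<k<n$. If an analytic graph $G$ has a clique of size $\aleph_n$, then there is a continuous homomorphism from $\bbK_n$ to $G$.
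\item Assume $({\rm A}_k)$ for $1<k\leq n$. Then a forcing notion $\bbP_n$ of size $\aleph_n$ preserves all cofinalities and adds a clique of size $\aleph_n$ to $\bbK_n$.
\item $\bbK_n$ has no clique of size $\aleph_{n+1}$ and no perfect clique.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{abs}
Suppose that $\bbK_n$ has a clique of size $\aleph_n$. Let $\bV'$ be a forcing extension of $\bV$, possibly collapsing cardinals, which satisfies $({\rm A}_k)$ for $1<k<n$. Let $G$ be an analytic graph and $\psi$ an $\Lw$--sentence, both from $\bV$.
\begin{enumerate}
\item If $\bV'\models$ ``$G$ has a clique of size $\aleph_n$'', then the same is true in $\bV$.
\item If $\bV'\models$ ``$\psi$ has a model of size $\aleph_n$'', then the same is true in $\bV$.
\end{enumerate}
\end{theorem}

For $n=2$ the approachability assumptions in Theorems \ref{main}(1) and \ref{abs} are empty. If $\bL$ has no Mahlo cardinals, they hold for all $n$ in all extensions. Both questions above are then settled: an $\aleph_n$--clique can be forced in $G$ exactly when $\bbK_n$ maps continuously into $G$, and $\bbP_n$ adds all these cliques at once. The graphs of \cite{KS} are the largest ones of a given rank, whereas $\bbK_n$ is a least example, like the graph $G_0$ of Kechris, Solecki and Todorcevic \cite{KST}.
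\bigskip

We build a structure of size $\aleph_n$ from finite pieces by repeatedly doubling a piece over a part of it. One lemma on doubling serves two purposes. It shows that $\bbP_n$ preserves cardinals, and it shows that every sequence of doublings can be imitated inside any given structure on $\omega_n$.

Several ideas are borrowed. Doubling of finite tuples is used in Shelah's work on identities \cite{Sh49} and in Velleman's $\omega$--morasses \cite{Ve84}. Trees whose levels are indexed by a smaller structure of the same kind are familiar from higher gap morasses \cite{Ve87}. Our description of a condition by its root and its gaps is modelled on Neeman's sequences of models of two types \cite{Ne}, which build on work of Todorcevic, Friedman and Mitchell. Non-elementary nodes occur in work on models of three sizes announced by Neeman. Here any finite number of sizes is handled by restricting every node to all the relevant nodes of a lower dimension. We amalgamate a condition only with its own reflection, and we do not claim strong properness.
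\bigskip

\noindent{\bf Notation}:\qquad In forcing, $p\leq q$ means that $q$ is stronger than $p$.
\begin{enumerate}
\item A {\em graph\/} is a symmetric irreflexive relation on a Polish space. A {\em homomorphism\/} takes edges to edges, so it is injective on cliques.
\item We write $\omega_0=\omega$. The integer $n\geq 1$ is fixed, and $i,j,k,l,m$ are natural numbers.
\item A finite set $s$ of ordinals is identified with its increasing enumeration. The numbers below $|s|$ are its {\em positions}. Thus $s[a]$ is the subset of $s$ occupying a set $a$ of positions, and $s\circ e$ is a subset of $s$ when $e$ is an increasing map into $|s|$.
\end{enumerate}

\section{Nodes and Models}

\begin{hypothesis}
\label{hyp}
In Sections 2--4 we assume $({\rm A}_k)$ for all $1\leq k\leq n$.
\end{hypothesis}

For $1\leq k\leq n$ we fix a stationary set $S_k\subseteq(\omega_{k-1},\omega_k)$, surjections $u_\beta:\omega_{k-1}\to\beta$ for $\beta\in S_k$, and a list $\langle d^k_\alpha:\alpha<\omega_k\rangle$ such that
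\[u_\beta\rest\delta\in\{d^k_\alpha:\alpha<\beta\}\qquad\mbox{for all }\beta\in S_k\mbox{ and }\delta<\omega_{k-1}.\]
To get them, choose surjections $h_\gamma:\omega_{k-1}\to\gamma+1$ for $\gamma<\omega_k$, and a bijection $\xi\mapsto(\xi',\xi'')$ from $\omega_{k-1}$ onto its square. If $\langle\gamma_\xi:\xi<\omega_{k-1}\rangle$ enumerates a cofinal subset of $\beta$ as in $({\rm A}_k)$, put $u_\beta(\xi)=h_{\gamma_{\xi'}}(\xi'')$. Then $u_\beta\rest\delta$ is determined by $\delta$ and some $a_\alpha$ with $\alpha<\beta$. List all the functions determined in this way, and discard a nonstationary set of $\beta$'s.

For $j<k\leq n$, a {\em $(k,j)$--branch\/} is a function
\[v=u_{\beta_k}\circ\cdots\circ u_{\beta_{j+1}}:\omega_j\longrightarrow\omega_k,\qquad \beta_l\in S_l.\]
Let $T_k$ consist of the triples $(j,c,v\rest\xi)$, where $j<k$, $c\in[\omega_k]^{<\omega}$, $v$ is a $(k,j)$--branch and $\xi\leq\omega_j$. Then $|T_k|=\aleph_k$. By recursion choose an injection $\#_k:T_k\to(\omega_{k-1},\omega_k)$ such that $\#_k(j,c,g)$ is above all elements of $c\cup\rng(g)$ and above $\#_k(j,c,g\rest\eta)$ for all $\eta<\dom(g)$. This is possible because each triple has fewer than $\aleph_k$ restrictions.

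\begin{definition}
\label{node}
We define the {\em $k$--nodes\/} by recursion on $k\leq n$. A node $Y$ has a {\em content\/} $\ct{Y}$ and a {\em level\/} $\lev(Y)$. The ordinal $\omega_k$ is not a node, but we put $\ct{\omega_k}=\omega_k$ and $\lev(\omega_k)=k$.

There are no $0$--nodes. A $k$--node is an ordinal $Y=\#_k(j,c,g)$ such that $\dom(g)$ is a $j$--node or $\omega_j$. Its {\em dimension\/} is $k$, its {\em sort\/} is $j$, and its {\em height\/} is $\hgt(Y)=\dom(g)$. If $\xi$ is a $j$--node below $\hgt(Y)$, or $\xi=\hgt(Y)$, we let $Y\rest\xi=\#_k(j,c,g\rest\xi)$. Finally, $\lev(Y)=\lev(\hgt(Y))$ and
\[\ct{Y}=c\cup\big\{g(\eta):\eta\in\ct{\hgt(Y)}\big\}\cup\big\{Y\rest\eta:\eta\in\ct{\hgt(Y)}\mbox{ is a $j$--node}\big\}.\]
\end{definition}

By induction, $\ct{Y}\subseteq Y$ and $\ct{Y}$ has size at most $\aleph_{\lev(Y)}$. The map $\xi\mapsto Y\rest\xi$ is strictly increasing.

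\begin{definition}
A {\em model of level $i<n$\/} is an $M\prec(H(\omega_{n+1}),\in)$ of size $\aleph_i$ such that $\omega_i\subseteq M$ and the sequences and codings fixed above belong to $M$. A {\em mark for $M$\/} is a sequence $\langle Q_k:i<k\leq n\rangle$ in which $Q_k$ is a $k$--node of height $\omega_i$ and $\ct{Q_k}=M\cap\omega_k$.
\end{definition}

\begin{observation}
\label{obs}
Let $Y$ be a node of sort $j$, and let $\xi<\hgt(Y)$ be a $j$--node.
\begin{enumerate}
\item If $Y\rest\xi'$ is defined and $\xi\in\ct{\xi'}$, then $Y\rest\xi\in\ct{Y\rest\xi'}$.
\item If $M$ is a model, $Y\in M$ and $\ct{\xi}=M\cap\ct{\hgt(Y)}$, then $\ct{Y\rest\xi}=M\cap\ct{Y}$.
\end{enumerate}
\end{observation}

\begin{proof}
The first assertion is part of the definition. For the second, let $Y=\#_k(j,c,g)$. Then $c\subseteq M$. By elementarity, an element of $\ct{Y}\setminus c$ lies in $M$ if and only if it is $g(\eta)$ or $Y\rest\eta$ for some $\eta\in M\cap\ct{\hgt(Y)}$.
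\end{proof}

\begin{lemma}
\label{marks}
Let $i<n$, let $x\in H(\omega_{n+1})$, and let $\Gamma_k\subseteq\omega_k$ be finite for $i<k\leq n$. There are a model $M\ni x$ of level $i$ and a mark $\langle Q_k:i<k\leq n\rangle$ for $M$ such that $\Gamma_k\subseteq\ct{Q_k\rest\xi}$ whenever $Q_k\rest\xi$ is defined.
\end{lemma}

\begin{proof}
To $\beta\in S_l$ attach three functions: $u_\beta$, a right inverse of $u_\beta$, and $\eta\mapsto u_\beta\rest\eta$ (for $\eta<\omega_{l-1}$). We choose elementary submodels $M_n\supseteq\cdots\supseteq M_i$ of $H(\omega_{n+1})$ and ordinals $\beta_l\in S_l$ (for $i<l\leq n$) so that:
\begin{itemize}
\item $|M_k|=\aleph_k$, $\omega_k\subseteq M_k$, and $M_k$ contains $x$, the sets $\Gamma_l$ and the fixed objects;
\item for $k<l\leq n$, we have $M_k\cap\omega_l\subseteq\beta_l$, and $M_k$ is closed under the functions attached to $\beta_l$.
\end{itemize}
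Given $M_k$ with $k>i$, write it as the union of a continuous $\omega_k$--chain of elementary submodels of size $\aleph_{k-1}$ which include $\omega_{k-1}$, contain the parameters, and are closed under the functions attached so far. One of them meets $\omega_k$ in an ordinal $\beta_k\in S_k$. Call it $M_{k-1}$. It is closed under the functions attached to $\beta_k$, since it includes $\omega_{k-1}$, $\beta_k$ and $\{d^k_\alpha:\alpha<\beta_k\}$.

Let $M=M_i$ and $v_k=u_{\beta_k}\circ\cdots\circ u_{\beta_{i+1}}$, with $v_i$ the identity on $\omega_i$. Each $u_{\beta_k}$ maps $M\cap\omega_{k-1}$ onto $M\cap\omega_k$, so $\rng(v_k)=M\cap\omega_k$. Also $v_k\rest\delta\in M$ for $\delta<\omega_i$, by induction on $k$: the range of $v_{k-1}\rest\delta\in M$ is included in some $\eta\in M\cap\omega_{k-1}$, and
\[v_k\rest\delta=(u_{\beta_k}\rest\eta)\circ(v_{k-1}\rest\delta).\]
Hence the nodes $Q_k=\#_k(i,\Gamma_k,v_k)$ are as required.
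\end{proof}

\section{Configurations and Their Amalgamation}

For a set $s$ of nodes, let $s_k$ be the set of its $k$--nodes and let $s_k^+=s_k\cup\{\omega_k\}$.

\begin{definition}
A {\em configuration\/} is a finite set $s$ of nodes such that for each $k$:
\begin{enumerate}
\item[$(\boxplus)_1$] if $X<Y$ are consecutive elements of $s_k^+$, then $X\in\ct{Y}$;
\item[$(\boxplus)_2$] if $Y\in s_k$ has sort $j$, then $\hgt(Y)\in s_j^+$, and $Y\rest\xi\in s_k$ for all $\xi\in s_j$ below $\hgt(Y)$.
\end{enumerate}
The {\em pattern\/} of $s$ is the isomorphism type of the finite structure
\[\big(s\cup\{\omega_0,\ldots,\omega_n\};\ <,\ \omega_0,\ldots,\omega_n,\ \hgt,\ \rest\,\big).\]
It determines the dimension, sort and level of the node at each position.
\end{definition}

\subsection{Blocks and supports}
We will extend a configuration $s$ one dimension at a time. Suppose that finite sets of nodes $r_j\supseteq s_j$ satisfying $(\boxplus)_1$ are given for $j<k$. For $Y\in s_j^+$, the {\em block\/} $B_s(Y)$ is the set of $\xi\in r_j\setminus s_j$ such that $Y$ is the least element of $s_j^+$ above $\xi$. For $N\in s_k$ put
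\[B^*_s(N)=\{N\rest\xi:\xi\in B_s(\hgt(N))\}.\]
Observation \ref{obs}(1) and $(\boxplus)_2$ give the following.
\begin{enumerate}
\item[$(\circledast)_1$] Each element of $B^*_s(N)$ belongs to the content of the next element of $B^*_s(N)\cup\{N\}$.
\item[$(\circledast)_2$] Let $N\in s_k$ have sort $j$, and let $\xi\in r_j\setminus s_j$ be below $\hgt(N)$. If $\xi'$ is the least element of $s_j^+$ above $\xi$, then $N\rest\xi'\in s_k$ and $N\rest\xi\in B^*_s(N\rest\xi')$.
\end{enumerate}

A {\em support\/} for $s$ is a sequence of finite sets $\Gamma_k$, with $s_k\subseteq\Gamma_k\subseteq\omega_k$, such that
\begin{enumerate}
\item[$(\circledast)_3$] if $N\in s_k$ has sort $j$, $\xi<\hgt(N)$ is a $j$--node and $\Gamma_j\cap\ct{\hgt(N)}\subseteq\ct{\xi}$, then $\Gamma_k\cap\ct{N}\subseteq\ct{N\rest\xi}$.
\end{enumerate}
Supports exist, by downward recursion on $k$. Indeed, if $N=\#_k(j,c,g)$, then each element of $\Gamma_k\cap\ct{N}$ outside $c$ is $g(\eta)$ or $N\rest\eta$ for some $\eta\in\ct{\hgt(N)}$, and we put one such $\eta$ into $\Gamma_j$.

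\begin{lemma}
\label{top}
Let $s$ be a configuration, $i<n$ and $x\in H(\omega_{n+1})$. There is a configuration $r\supseteq s$ containing a mark for a model $M\ni x$ of level $i$. Moreover, the pattern of $r$, and the positions of $s$ and of the mark in $r$, are computed from $i$ and the pattern of $s$.
\end{lemma}

\begin{proof}
Take a support $\langle\Gamma_k\rangle$ for $s$, and get $M$ and $\langle Q_k\rangle$ from Lemma \ref{marks}. Put $r_k=s_k$ for $k\leq i$. For $k>i$, list $s_k$ increasingly, insert $B^*_s(N)$ immediately before each $N\in s_k$, and append $\{Q_k\rest\xi:\xi\in s_i^+\}$. Let $r_k$ be the set listed.

We show by induction on $k$ that the list is increasing and satisfies $(\boxplus)_1$, and that the first node of each nonempty block $B_s(Y)$, for $Y\in s_k^+$, has content including $\Gamma_k\cap\ct{Y}$.

The first node inserted before $N\in s_k$ has content including $\Gamma_k\cap\ct{N}$, by $(\circledast)_3$ and the inductive hypothesis. The first appended node has content including $\Gamma_k$, by the choice of the mark. The predecessor of any $Y$ in $s_k^+$ lies in $\Gamma_k\cap\ct{Y}$. Together with $(\circledast)_1$, this shows that each term of the list belongs to the content of the next. So the list is increasing, and the inserted sets are exactly the blocks.

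Demand $(\boxplus)_2$ follows from $(\circledast)_2$ and $r_i=s_i$. The construction and $(\circledast)_2$ also specify the positions of all heights and restrictions.
\end{proof}

\subsection{Roots and gaps}
In the rest of this section, $s$ is a configuration containing a mark $\langle Q_k:i<k\leq n\rangle$ for a model $M$ of level $i$. We call $R=s\cap M$ the {\em root}. For $Y\in R_k^+$, the {\em gap\/} $G(Y)$ is the set of $X\in s_k\setminus R$ such that $Y$ is the least element of $R_k^+$ above $X$. For $Y\in R_k^+$ of level greater than $i$ we define $\tau(Y)$ by recursion on $k$:
\[\tau(\omega_k)=Q_k,\qquad \tau(Y)=Y\rest\tau(\hgt(Y))\quad\mbox{for }Y\in R_k.\]

\begin{lemma}
\label{root}
Let $Y\in R_k^+$. If $\lev(Y)\leq i$, then $G(Y)=\emptyset$. Otherwise $\tau(Y)$ is an element of $s_k$ of level $i$, it is below $Y$, and
\[\ct{\tau(Y)}=M\cap\ct{Y},\qquad G(Y)=s_k\cap[\tau(Y),Y).\]
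The positions of $R$ and of the nodes $\tau(Y)$ are computed from the pattern of $s$ and the positions of the mark.
\end{lemma}

\begin{proof}
If $\lev(Y)\leq i$, then $\ct{Y}\subseteq M$. So the predecessor of $Y$ in $s_k^+$, if there is one, is in $R$.

Suppose $\lev(Y)>i$. The assertions about $\tau(Y)$ and its content follow by induction on $k$ from $(\boxplus)_2$ and Observation \ref{obs}(2). The predecessor of $\tau(Y)$ in $s_k$, if any, belongs to $\ct{\tau(Y)}\subseteq M$. On the other hand, let $X\in R_k$ be below $Y$. By $(\boxplus)_1$ some element of $\ct{Y}$ is at least $X$. By elementarity, so is some element of $M\cap\ct{Y}=\ct{\tau(Y)}$. Hence $X<\tau(Y)$, and $G(Y)$ is as stated.

Starting from $\omega_k$, we can now find the positions of the elements of $R_k$ one after another, going down.
\end{proof}

Fix a support $\langle\Gamma_k\rangle$ for $s$. A {\em twin\/} of $s$ is a configuration $t\in M$ with the same pattern such that the isomorphism $\pi:s\to t$ fixes $R$ pointwise and
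\[\Gamma_k\cap\ct{\tau(Y)}\subseteq\ct{\pi(\tau(Y))}\qquad\mbox{for all }Y\in R_k^+\mbox{ with }\lev(Y)>i.\]
The root and the sets $\Gamma_k\cap\ct{\tau(Y)}$ are finite subsets of $M$. Apart from membership in $M$, the configuration $s$ itself meets all these demands. So by elementarity:
\begin{enumerate}
\item[$(\circledast)_4$] if $s\in A\in M$, then $A$ contains a twin of $s$.
\end{enumerate}
If $t$ is a twin, then $t\subseteq M$ and $s\cap t=R$.

\begin{lemma}
\label{double}
If $t$ is a twin of $s$, then there is a configuration $r\supseteq s\cup t$. Moreover, the pattern of $r$, and the positions of $s$ and $t$ in $r$, are computed from the pattern of $s$ and the positions of the mark.
\end{lemma}

\begin{proof}
We define $r_k$ by recursion on $k$, starting with $r_0=\emptyset$. The sets $r_j$ for $j<k$ determine blocks $B_s,B_t$ relative to $s$ and to $t$, and hence the sets $B^*_s(N)$ for $N\in s_k$ and $B^*_t(N)$ for $N\in t_k$.

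List $R_k^+$ increasingly. Immediately before each $Y\in R_k^+$ of level greater than $i$ insert, in this order:
\begin{enumerate}
\item[(a)] the nodes $N\in\pi[G(Y)]$, increasingly, each preceded by $B^*_t(N)$;
\item[(b)] the node $\tau(Y)$;
\item[(c)] the nodes $N\in G(Y)\setminus\{\tau(Y)\}$, increasingly, each preceded by $B^*_s(N)$.
\end{enumerate}
Let $r_k^+$ be the set listed. We prove by induction on $k$ that the list is increasing, that $(\boxplus)_1$ and $(\boxplus)_2$ hold in dimension $k$, and that the blocks satisfy the following demands.
\begin{enumerate}
\item[$(\oplus)_1$] Let $Y\in t_k^+$. If $\lev(Y)\leq i$, then $B_t(Y)=\emptyset$. Otherwise $B_t(Y)$ has a first node, whose content is $M\cap\ct{Y}$.
\item[$(\oplus)_2$] Let $Y\in s_k^+$. If $Y\in R_k^+$, then $B_s(Y)=\emptyset$. If $B_s(Y)\neq\emptyset$, then the content of its first node includes $\Gamma_k\cap\ct{Y}$.
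\item[$(\oplus)_3$] If $Y\in R_k^+$ and $\lev(Y)>i$, then $B_t(Y)=r_k\cap[\tau(Y),Y)$, and the last node of $B_s(\tau(Y))$ belongs to $t\setminus R$.
\end{enumerate}
\smallskip

\noindent{\sc Step 1: the order and the blocks.}\quad
Let $N\in t_k\setminus R$. Apply $(\oplus)_1$ to $\hgt(N)$ and use Observation \ref{obs}(2). We see that $B^*_t(N)$ is empty if $\lev(N)\leq i$, and otherwise its first node has content $M\cap\ct{N}$. That set contains the predecessor of $N$ in $t_k$. In particular, part (a) starts with $\pi(\tau(Y))$, since this node has level $i$.

Let $N\in G(Y)\setminus\{\tau(Y)\}$. By $(\oplus)_2$ for $\hgt(N)$ and by $(\circledast)_3$, the first node of $B^*_s(N)$, if any, has content including $\Gamma_k\cap\ct{N}$. That set contains the predecessor of $N$ in $s_k$.

The last node of part (a) is the predecessor of $Y$ in $t_k^+$. So it belongs to $M\cap\ct{Y}=\ct{\tau(Y)}$.

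Every other pair of consecutive terms is covered by $(\circledast)_1$, or by $(\boxplus)_1$ for $s$ or for $t$. Thus each term of the list lies in the content of the next, so the list is increasing and $(\boxplus)_1$ holds.

The blocks can now be read off the list. Part (a) is $B_s(\tau(Y))$, and parts (b) and (c) together form $B_t(Y)$. For $N$ as in (a) we have $B_t(N)=B^*_t(N)$, and for $N$ as in (c) we have $B_s(N)=B^*_s(N)$. All other blocks are empty. This gives $(\oplus)_1$--$(\oplus)_3$. The instance of $(\oplus)_2$ at $\tau(Y)$ is the inclusion in the definition of a twin.
\smallskip

\noindent{\sc Step 2: closure under restrictions.}\quad
Each node of $r_k$ is of the form $N\rest\xi$, where $N\in s_k\cup t_k$ has some sort $j$ and $\xi\in r_j^+$. By $(\circledast)_2$ for $s$ and for $t$, demand $(\boxplus)_2$ will follow once we know that all the sets $B^*_s(N)$ and $B^*_t(N)$ are included in $r_k$. Three kinds of them were not inserted explicitly.

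{\sc Case 1}:\quad $B^*_s(N)$, where $N\in R_k$ or $N=Q_k$.\\
The height of $N$ is in some $R_j^+$, so this set is empty by $(\oplus)_2$.

{\sc Case 2}:\quad $B^*_s(\tau(Y))$, where $Y\in R_k$.\\
Let $Y$ have sort $j$ and height $\bar Y$. The set consists of the nodes $Y\rest\xi$ with $\xi\in B_s(\tau(\bar Y))$. Let $\xi'$ be the least element of $t_j$ with $\xi'\geq\xi$. By $(\oplus)_3$ it lies in $B_s(\tau(\bar Y))$. Hence $N=Y\rest\xi'$ belongs to $t_k$, and $N\notin R$ because its height is not in $s_j^+$. So $Y\rest\xi\in B^*_t(N)\cup\{N\}$ was inserted in a part (a).

{\sc Case 3}:\quad $B^*_t(Y)$, where $Y\in R_k$.\\
We may assume $\lev(Y)>i$. With $j$ and $\bar Y$ as before, the set consists of the nodes $Y\rest\xi$ with $\xi\in r_j\cap[\tau(\bar Y),\bar Y)$. If $\xi\in s_j$, then $Y\rest\xi\in s_k$. Otherwise $\xi\in B_s(\xi')$ for some $\xi'$, and $\tau(\bar Y)<\xi'<\bar Y$ because $B_s(\bar Y)=\emptyset$. Then $N=Y\rest\xi'$ is in $s_k$ and $\tau(Y)<N<Y$. So $Y\rest\xi\in B^*_s(N)$ was inserted in part (c).
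\smallskip

This completes the induction. By Lemma \ref{root}, the shape of the list depends only on the pattern of $s$ and the positions of the mark. The positions of heights are given by the construction, and those of restrictions by $(\circledast)_2$ and Cases 2 and 3.
\end{proof}

\section{The Graph $\bbK_n$ and Forcing a Large Clique}

We now record what the two constructions do to patterns.

\begin{definition}
\label{prog}
By recursion on length we define {\em finite programs\/} $p$. Each has a pattern $P_p$, with $\ell_p$ positions, and a finite set of {\em formal marks}, which are sequences of positions. The empty sequence is a program, with the empty pattern and no formal marks. A program $p$ may be continued by an operation $o$ of one of two kinds. In each case we also get increasing maps $e^0_{p,o},e^1_{p,o}:\ell_p\to\ell_{p\conc o}$.
\begin{enumerate}
\item $o$ is a number $i<n$. Then $P_{p\conc o}$ is the pattern computed in Lemma \ref{top}, and $e^0_{p,o}=e^1_{p,o}$ gives the positions of $s$. The formal marks are the images of the old ones, together with the positions of the new mark.
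\item $o$ is a formal mark of $p$. Then $P_{p\conc o}$ is the pattern computed in Lemma \ref{double}, and $e^0_{p,o},e^1_{p,o}$ give the positions of $t$ and of $s$. The formal marks are the images of the old ones under both maps.
\end{enumerate}
If $A$ is a set of configurations of pattern $P_p$, let $A*o$ be the set of configurations $r$ of pattern $P_{p\conc o}$ such that $r\circ e^0_{p,o}\in A$ and $r\circ e^1_{p,o}\in A$.
\end{definition}

For such an $A$ and $x\in H(\omega_{n+1})$, let $A^x$ be the set of $s\in A$ in which every formal mark of $p$ is occupied by a mark for some model containing $x$. Call $A$ {\em large\/} if $A^x\neq\emptyset$ for all $x$.

\begin{lemma}
\label{large}
\begin{enumerate}
\item If a large set is split into countably many pieces, then one of them is large.
\item If $A$ is large, then so is $A*o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad If $A_m^{x_m}=\emptyset$ for all $m$, then $(\bigcup_m A_m)^x=\emptyset$ for $x=\langle x_m:m<\omega\rangle$.

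(2)\quad Fix $x$. If $o$ is a number, apply Lemma \ref{top} to $x$ and any $s\in A^x$. Suppose $o$ is a formal mark. The set $A^x\subseteq[\omega_n]^{<\omega}$ belongs to $H(\omega_{n+1})$, so we may pick $s\in A^{(x,A^x)}\subseteq A^x$. The nodes of $s$ at the positions $o$ form a mark for a model $M$ with $A^x\in M$. By $(\circledast)_4$ there is a twin $t\in A^x$. Lemma \ref{double} gives an element of $(A*o)^x$.
\end{proof}

Put $C_\emptyset=\{\emptyset\}$ and $C_{p\conc o}=C_p*o$. By induction each $C_p$ is large. In particular, the computations called for in Definition \ref{prog} can always be carried out. They are finite procedures on patterns, and Assumption \ref{hyp} holds in $\bL$. Hence the tree of programs, the numbers $\ell_p$ and the maps $e^\vare_{p,o}$ form a recursive object. It is the same in every universe, whether or not Assumption \ref{hyp} holds there.

In Lemma \ref{double}, $s\cap t=R$ occupies the same positions in $s$ and in $t$. Therefore
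\begin{enumerate}
\item[$(\circledast)_5$] if $e^\vare_{p,o}(a)=e^{\vare'}_{p,o}(a')$, then $a=a'$.
\end{enumerate}

An {\em infinite program\/} is an infinite sequence $p$ all of whose finite initial segments are programs. For such $p$ we write $e^\vare_m$ for $e^\vare_{p\rest m,p(m)}$.

\begin{definition}
\label{graph}
A vertex of $\bbK_n$ is a triple $(p,m_0,x)$, where $p$ is an infinite program, $m_0<\omega$, and $x:[m_0,\omega)\to\omega$ satisfies
\[x(m)<\ell_{p\rest m}\quad\mbox{and}\quad x(m+1)\in\{e^0_m(x(m)),e^1_m(x(m))\}\qquad\mbox{for all }m\geq m_0.\]
Vertices $(p,m_0,x)$ and $(p',m_0',y)$ are adjacent if $p=p'$ and, for all sufficiently large $m$, we have $x(m)\neq y(m)$ and there is $\vare<2$ with
\[x(m+1)=e^\vare_m(x(m))\quad\mbox{and}\quad y(m+1)=e^\vare_m(y(m)).\]
\end{definition}

The vertices form a closed subset of a countable product of countable discrete spaces, and adjacency is $\Sigma^0_2$.

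\begin{proof}[Proof of Theorem \ref{main}(2)]
A condition in $\bbP_n$ is a pair $(p,s)$, where $p$ is a finite program and $s\in C_p$. The order is the reflexive transitive closure of the relations
\[(p,\,r\circ e^\vare_{p,o})\leq(p\conc o,\,r)\qquad\mbox{for }r\in C_{p\conc o},\ \vare<2.\]
Clearly $|\bbP_n|=\aleph_n$, and $\bbP_n$ belongs to every model.

Suppose that a formal mark of $p$ is occupied in $s$ by a mark for $M$. We claim that $(p,s)$ is $(M,\bbP_n)$--generic. Let $D\in M$ be open dense, and let $(p',s')\in D$ be stronger than $(p,s)$. The same mark occupies some formal mark $o$ of $p'$. By $(\circledast)_4$ there is a twin $t$ of $s'$ with $(p',t)\in D\cap M$. Lemma \ref{double} gives a condition $(p'\conc o,r)$ stronger than both $(p',s')$ and $(p',t)$. This proves the claim.

Let $i<n$. Given a condition and a nice name for a function from $\omega_i$ to $\omega_{i+1}$, Lemma \ref{top} provides a model $M$ of level $i$ containing the name, and a stronger condition to which the claim applies. That condition forces the range of the function into the bounded set $M\cap\omega_{i+1}$. So $\omega_1,\ldots,\omega_n$ remain regular. Larger cofinalities are preserved because of the size of $\bbP_n$.

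Let $H\subseteq\bbP_n$ be generic, and let $I$ be the union of the configurations occurring in $H$. By Lemma \ref{top}, the programs occurring in $H$ have an infinite program $p$ as their union. Also $I$ is unbounded in $\omega_n$, since a mark for a model containing $\alpha<\omega_n$ has $Q_n>\alpha$.

Fix $\alpha\in I$. Let $m_\alpha$ be the least $m$ such that $\alpha\in s$ for some $(p\rest m,s)\in H$. Such a condition then exists for each $m\geq m_\alpha$: pass to a long enough extension in $H$ and take an intermediate condition. Any two such conditions with the same $m$ have a common extension, so by $(\circledast)_5$ they put $\alpha$ at the same position. Call this position $x_\alpha(m)$.

Suppose $(p\rest m,s)\in H$ and $\alpha,\beta\in s$. There is $(p\rest(m+1),r)\in H$ with $s=r\circ e^\vare_m$ for some $\vare$. Then $\alpha,\beta\in r$, and both $x_\alpha$ and $x_\beta$ follow $e^\vare_m$ at step $m$. If $\alpha\neq\beta$, then $x_\alpha(m)\neq x_\beta(m)$. Any two elements of $I$ occur together in a condition from $H$. It follows that $\{(p,m_\alpha,x_\alpha):\alpha\in I\}$ is a clique of $\bbK_n$ of size $\aleph_n$.
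\end{proof}

\section{Minimality of $\bbK_n$ and Absoluteness}

We no longer assume \ref{hyp}.

\begin{definition}
A {\em blueprint\/} is a family of functions $c_p:{\mathcal P}(\ell_p)\to\baire$, indexed by the finite programs, such that
\[c_{p\conc o}\big(e^\vare_{p,o}[a]\big)\rest|p|=c_p(a)\rest|p|\qquad\mbox{for all }p,\ o,\ \vare<2\mbox{ and }a\subseteq\ell_p.\]
\end{definition}

\begin{lemma}
\label{getblue}
Assume $({\rm A}_k)$ for $1\leq k\leq n$. For every $c:[\omega_n]^{<\omega}\to\baire$ there are sets $s^p\in[\omega_n]^{\ell_p}$ such that the functions $c_p(a)=c(s^p[a])$ form a blueprint.
\end{lemma}

\begin{proof}
Put $A_\emptyset=\{\emptyset\}$. Using Lemma \ref{large}, choose large sets $A_{p\conc o}\subseteq A_p*o$ so that, for each program $q$ and each $a\subseteq\ell_q$, the finite sequence $c(s[a])\rest|q|$ is the same for all $s\in A_q$. Pick any $s^p\in A_p$.
\end{proof}

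Suppose that $\langle c_p\rangle$ is a blueprint and that $w$ is a nonempty finite clique of $\bbK_n$, with program $p$. For large $m$ let
\[w(m)=\{x(m):(p,m_0,x)\in w\}.\]
At a late step $m$, each member of $w$ follows a nonempty set of the two maps $e^0_m,e^1_m$, and any two of these sets meet. So all members follow one of the maps. Consequently the sequence $c_{p\rest m}(w(m))$ converges in $\baire$. We denote its limit by $d(w)$. Since the maps $e^\vare_m$ are increasing, eventual comparison of positions linearly orders every clique.

\begin{definition}
\begin{enumerate}
\item Let $G$ be a nonempty analytic graph on $X$. Fix continuous surjections $h:\baire\to X$ and $f:\baire\to G$. A blueprint {\em fits $G$\/} if
\[f\big(c_p(\{a,b\})\big)=\big(h(c_p(\{a\})),\,h(c_p(\{b\}))\big)\qquad\mbox{for all $p$ and }a<b<\ell_p.\]
\item Let $\psi$ be an $\Lw$--sentence. By the standard reduction (see \cite{Ke71}), fix a countable first order theory $T$ with Skolem functions, and types $\Sigma_l$ for $l<\omega$, such that the models of $\psi$ are exactly the reducts of the models of $T$ omitting every $\Sigma_l$. For a finite tuple $\bar b$ in such a model, let ${\rm code}(\bar b)\in\baire$ list in a fixed order:
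\begin{itemize}
\item the truth value at $\bar b$ of each first order formula;
\item for each $l$ and each tuple $\bar\sigma$ of terms of the appropriate length, the least index of a formula of $\Sigma_l$ which fails at $\bar\sigma(\bar b)$.
\end{itemize}
A blueprint {\em fits $\psi$\/} if for each $p$ there is an injective $\ell_p$--tuple $\bar b^p$, in a countable model of $T$ omitting every $\Sigma_l$, such that $c_p(a)={\rm code}(\bar b^p\rest a)$ for all $a\subseteq\ell_p$.
\end{enumerate}
\end{definition}

In both cases the existence of a fitting blueprint is a $\Sigma^1_1$ statement, so it is absolute between $\bV$ and its forcing extensions.

\begin{proposition}
\label{down}
Let $\bV'$ be $\bV$ or a forcing extension of $\bV$, and suppose that it satisfies $({\rm A}_k)$ for $1<k<n$. If in $\bV'$ the graph $G$ has a clique of size $\aleph_n$ (the sentence $\psi$ has a model of size $\aleph_n$), then in $\bV$ some blueprint fits $G$ (fits $\psi$).
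\end{proposition}

\begin{proof}
Over $\bV'$, collapse $2^{\aleph_{n-1}}$ to $\aleph_n$ with conditions of size less than $\aleph_n$. No sequences of length $\omega_{n-1}$ are added. So $\omega_1,\ldots,\omega_n$ are preserved, as are the statements $({\rm A}_k)$ for $k<n$, and now $({\rm A}_n)$ holds as well. By absoluteness it suffices to find the blueprint in this extension.

Given a clique $\{x_\alpha:\alpha<\omega_n\}$, enumerated without repetitions, choose $c$ so that $h(c(\{\alpha\}))=x_\alpha$ and $f(c(\{\alpha,\beta\}))=(x_\alpha,x_\beta)$ for $\alpha<\beta$. Given a model of $\psi$ with universe $\omega_n$, expand it to a model of $T$ omitting the types, and let $c(s)={\rm code}(s)$. In either case Lemma \ref{getblue} yields a fitting blueprint. The countable models required for $\psi$ are the Skolem hulls of the sets $s^p$.
\end{proof}

\begin{proposition}
\label{up}
\begin{enumerate}
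\item If a blueprint fits $G$, then there is a continuous homomorphism from $\bbK_n$ to $G$.
\item If a blueprint fits $\psi$ and $\bbK_n$ has a clique of infinite size $\mu$, then $\psi$ has a model of size $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Put $\varphi(v)=h(d(\{v\}))$. For $v=(p,m_0,x)$ and $m\geq m_0$ we have
\[d(\{v\})\rest m=c_{p\rest m}(\{x(m)\})\rest m,\]
so $\varphi$ is continuous. Let $v$ and $v'$ be adjacent, with $v$ before $v'$. Passing to the limit in the equation defining fitness, we get $(\varphi(v),\varphi(v'))=f(d(\{v,v'\}))\in G$.
\medskip

\noindent(2)\quad Let $K$ be the clique and $p$ its program. Regard the members of $K$ as new constants. For each nonempty finite $w\subseteq K$, read $d(w)$ as a code for the increasing enumeration of $w$. It assigns truth values to sentences with constants from $w$. It also names, for each $l$ and each tuple of terms in these constants, a formula of $\Sigma_l$ which is to fail there. Let $T_K$ consist of $T$, all these assertions, and the sentences saying that the constants are distinct.

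A finite part of $T_K$ involves finitely many entries of finitely many sequences $d(w)$. For large $m$ these entries agree with those of $c_{p\rest m}(w(m))$. So that finite part is satisfied by interpreting each constant $(p,m_0,x)$ as the term of $\bar b^{p\rest m}$ at position $x(m)$. By compactness $T_K$ has a model. In it, the Skolem hull of the constants is a model of $T$ of size $\mu$ which omits every $\Sigma_l$.
\end{proof}

Theorem \ref{main}(1) and Theorem \ref{abs} follow at once from these two propositions.

For a sentence $\psi$, let $\psi^+$ say that a predicate $U$ is an infinite model of $\psi$, that the universe is linearly ordered, and that a binary function injects the set of predecessors of each point into $U$. A model of $\psi^+$ has size at most $|U|^+$. Hence $\psi^+$ has a model of size $\aleph_{k+1}$ if and only if $\psi$ has one of size $\aleph_k$.

\begin{proof}[Proof of Theorem \ref{main}(3)]
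Start with the sentence saying that every element is named by one of countably many constants, and apply $\psi\mapsto\psi^+$ $n$ times. In every universe the resulting sentence has a model of size $\aleph_n$ and no larger model. Some forcing extension satisfies GCH below $\aleph_n$, so by Proposition \ref{down} a blueprint fits this sentence. By Proposition \ref{up}(2), $\bbK_n$ has no clique of size $\aleph_{n+1}$.

This conclusion is a theorem of ZFC. A perfect clique would remain a clique, by $\Pi^1_1$ absoluteness, after adding $\aleph_{n+1}$ Cohen reals. So there is none.
\end{proof}

\section{Conclusions and Questions}

\begin{corollary}
\label{crit}
Assume that $\bL$ has no Mahlo cardinals, or that $n=2$ and $2^{\aleph_1}=\aleph_2$. For an analytic graph $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some forcing extension satisfies ``$G$ has a clique of size $\aleph_n$''.
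\item[(b)] There is a continuous homomorphism from $\bbK_n$ to $G$.
\item[(c)] The cofinality preserving forcing $\bbP_n$ forces that $G$ has a clique of size $\aleph_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Propositions \ref{down} and \ref{up}(1) show that (a) implies (b). Being a homomorphism from $\bbK_n$ to $G$ is a $\Pi^1_2$ property of a continuous function. So (b) implies (c), by Shoenfield's theorem and Theorem \ref{main}(2). Clearly (c) implies (a).
\end{proof}

For an analytic $B\subseteq\can$ and $k<\omega$, the graph
\[\{(x,y):x\neq y\mbox{ and }|(B+x)\cap(B+y)|\geq k\}\]
is analytic. So Corollary \ref{crit} tells exactly when $\aleph_n$ pairwise $k$--overlapping translations of $B$ can be forced. This is the kind of criterion sought in \cite[Problem 5.5]{RS}, with a homomorphism in place of the rank and with cofinality preserving forcing in place of ccc forcing. It does not decide the ccc question as posed there; compare Remark \ref{ccc}.

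\begin{corollary}
\label{con}
Let $n\geq1$. If ZFC is consistent, then so is ZFC together with the following statements, for all $1\leq k\leq n$.
\begin{enumerate}
\item Every $\Lw$--sentence which has a model of size $\aleph_k$ in some forcing extension has a model of size $\aleph_k$.
\item The set of codes of $\Lw$--sentences with a model of size $\aleph_k$ is $\Sigma^1_1$.
\item If an $\Lw$--sentence has a model of size $\kappa^{+k}$ in which a predicate $U$ has infinite size $\kappa$, then it has a model of size $\aleph_k$ in which $U$ has size $\aleph_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Force with $\bbP_n$ over a model of $\bV=\bL$ without inaccessible cardinals. The resulting model and all its forcing extensions satisfy every $({\rm A}_k)$. For $k=n$, clause (1) is Theorem \ref{abs}(2). Clause (2) holds because a sentence has a model of size $\aleph_n$ exactly when a blueprint fits it. The cases $k<n$ reduce to $k=n$ by iterating $\psi\mapsto\psi^+$.

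For (3), add to the sentence the demand that $U$ is enumerated without repetitions by countably many new constants. After collapsing $\kappa$ to $\omega$ with finite conditions, the new sentence has a model of size $\aleph_k$. Now apply (1).
\end{proof}

\begin{remark}
\label{ccc}
In Theorem \ref{main}(2) one cannot ask for a ccc forcing, if Chang's Conjecture is consistent. Take the sentence from the proof of Theorem \ref{main}(3) for $n=2$, and let $U$ be its middle sort, which has countable initial segments. Add that each point $x$ carries a function $f_x$ from $U$ into the countable sort, and that for $x\neq y$ the functions $f_x,f_y$ agree only on a bounded subset of $U$.

This sentence has a model of size $\aleph_2$ if and only if there are $\aleph_2$ eventually different functions from $\omega_1$ to $\omega$. Such functions exist once a Kurepa tree has been forced. So by Theorem \ref{abs} they exist whenever $\bbK_2$ has a clique of size $\aleph_2$. Chang's Conjecture rules them out and is preserved by ccc forcing. Hence, under Chang's Conjecture, no ccc forcing adds a clique of size $\aleph_2$ to $\bbK_2$.
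\end{remark}

Approachability was used only to code the initial segments of branches by ordinals.

\begin{problem}
Is Theorem \ref{main}(1) true for $n\geq3$ without the assumptions $({\rm A}_k)$?
\end{problem}

Both the marks and the supports are constructed by downward recursion from dimension $n$, so our argument stops short of $\aleph_\omega$.

\begin{problem}
Can Corollary \ref{con}(1) hold for all $k<\omega$ in one model? Is there an analogue of $\bbK_n$ for $\aleph_\omega$, or for $\aleph_{\omega+1}$?
\end{problem}

\begin{problem}
For which analytic graphs does every universe have a ccc extension in which the graph has a clique of size $\aleph_n$? Is there a least one under continuous homomorphisms?
\end{problem}

\begin{thebibliography}{99}

\bibitem{FHK} S.-D. Friedman, T. Hyttinen and M. Koerwien, {\em The nonabsoluteness of model existence in uncountable cardinals for $L_{\omega_1,\omega}$}, Notre Dame J. Formal Logic 54 (2013), 137--151.

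\bibitem{Je} R. B. Jensen, {\em The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.

\bibitem{KST} A. S. Kechris, S. Solecki and S. Todorcevic, {\em Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44.

\bibitem{Ke70} H. J. Keisler, {\em Logic with the quantifier ``there exist uncountably many''}, Ann. Math. Logic 1 (1970), 1--93.

\bibitem{Ke71} H. J. Keisler, {\em Model Theory for Infinitary Logic}, North-Holland, 1971.

\bibitem{KS} W. Kubi\'s and S. Shelah, {\em Analytic colorings}, Ann. Pure Appl. Logic 121 (2003), 145--161.

\bibitem{KV} W. Kubi\'s and B. Vejnar, {\em Covering an uncountable square by countably many continuous functions}, Proc. Amer. Math. Soc. 140 (2012), 4359--4368.

\bibitem{MS} D. Milovich and I. Souldatos, {\em Non-absoluteness of model existence at $\aleph_\omega$}, arXiv:1706.04238.

\bibitem{Mi} W. J. Mitchell, {\em $I[\omega_2]$ can be the nonstationary ideal on ${\rm Cof}(\omega_1)$}, Trans. Amer. Math. Soc. 361 (2009), 561--601.

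\bibitem{Ne} I. Neeman, {\em Forcing with sequences of models of two types}, Notre Dame J. Formal Logic 55 (2014), 265--298.

\bibitem{RS} A. Ros{\l}anowski and S. Shelah, {\em Borel sets without perfectly many overlapping translations, II}, arXiv:1909.00937.

\bibitem{Sh49} S. Shelah, {\em A two-cardinal theorem and a combinatorial theorem}, Proc. Amer. Math. Soc. 62 (1977), 134--136.

\bibitem{Sh522} S. Shelah, {\em Borel sets with large squares}, Fund. Math. 159 (1999), 1--50.

\bibitem{Ve84} D. Velleman, {\em $\omega$-morasses, and a weak form of Martin's axiom provable in ZFC}, Trans. Amer. Math. Soc. 285 (1984), 617--627.

\bibitem{Ve87} D. Velleman, {\em Simplified gap-2 morasses}, Ann. Pure Appl. Logic 34 (1987), 171--208.

\end{thebibliography}

\end{document}
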